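# Comparing Experiments in Moral Hazard Problems, One Bonus at a Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** I give a short proof of Xia's (2025) theorem that one performance measure is cheaper than another in every moral hazard problem exactly when its zonotope is larger. The proof is an induction on the number of distinct payments in a contract. Remove the top bonus, copy the rest under the better measure, and add a copy of the bonus. The added bonus reaches an agent who is no richer than before, so it costs no more. This one inequality yields both the cost comparison and the characterization by posterior beliefs. It replaces the duality arguments of Xia (2025) and Chen (2025) and the convex-order step of Whitmeyer and Zhao (2026).

## 1 Introduction

A principal who cannot see effort must pay for something she can see. If two performance measures are available, when is the first cheaper whatever the agent's technology and attitude to risk? Grossman and Hart (1983) show that Blackwell dominance is enough. Xia (2025, Theorem 3) identifies the exact condition, the zonotope order. For every event under the second measure, some payment between zero and one under the first must have, in each state, an expected value equal to the event's probability.

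The hard part of the theorem is that this condition on single bonuses controls the cost of arbitrary contracts for a risk averse agent. This paper proves it by comparing two chords of a convex function.

Measure a contract in utils, and let $\ell<h$ be its two highest levels. The contract is a simpler one, capped at $\ell$, plus a bonus of $h-\ell$. Copy the capped contract under the better measure without exceeding $\ell$, and then add a copy of the bonus. The original bonus was paid to an agent who already had $\ell$. The copy is paid to one who has at most $\ell$, and utility is cheaper to give to a poorer agent. The new contract does not exceed $h$, so the induction continues.

The remaining implications take a few lines each. The same lemma gives the characterization by posterior beliefs, and an agent who is indifferent among all actions gives necessity. The whole proof is in Appendix A.1. Its only outside tools are elementary properties of convex functions of one variable, compactness, and one separating hyperplane, which is needed only to pass from beliefs back to zonotopes.

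**Table 1: Why a larger zonotope lowers cost**

| Argument | Steps |
|---|---|
| Xia (2025) | Support functions of lifted zonotopes; majorization theorem; support functions of budget sets; Lagrange multiplier |
| Chen (2025) | Linear convex order; dual program; equality of primal and dual values |
| Whitmeyer and Zhao (2026), with one agent | Copy each slice of the contract; compare expected excess over each utility level; interpolate between levels; apply the characterization of the convex order |
| This paper | Copy the top bonus; compare two chords |

Section 1.1 covers earlier work. Section 2 gives the model, Section 3 states the results and explains the argument, and Section 4 concludes. Appendices B and C recover Xia's variants of the theorem and are not used in its proof.

### 1.1 Related Literature

This paper draws on work on information in agency problems and on orders of experiments.

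The theorem I prove is due to Xia (2025). It follows the informativeness criteria of Holmström (1979), Grossman and Hart (1983), and Kim (1995). Chen (2025) obtains a closely related cost comparison for agents who can mix over actions. He establishes equality of primal and dual values under bounded payments, and credits Jewitt (2007) with an earlier result that assumes strong duality.

The closest argument is the one Whitmeyer and Zhao (2026) give after their Theorem 4.2, which concerns a different order and two agents who share a budget. They cut a contract into slices, replace each slice, and show that utility becomes less risky in the convex order. Specialized to one agent, this proves the hard direction of Xia's theorem, and it is the shortest earlier argument I know. The contract my induction produces is the one-agent case of theirs, so I claim no new construction. What I simplify is the proof that the contract is cheaper: one chord inequality replaces their last three steps in Table 1. Summed over the induction, that inequality is a classical one of Steffensen (1918, 1919).

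For necessity, I choose costs that make the agent indifferent, as Whitmeyer and Zhao do for their Theorem 4.1. In their model this makes participation bind. In Xia's model a free action can leave the agent a rent, and I deal with it by the central symmetry of the zonotope, which Xia also uses.

The zonotope order goes back to Blackwell (1953) and is studied by Bertschinger and Rauh (2014). Its equivalence with the linear convex order is due to Koshevoy and Mosler (1996). I reprove this equivalence, using their support function idea in one direction and the induction in the other.

## 2 Moral Hazard Problems

The model is that of Xia (2025).

**Notation.** Inequalities between vectors hold entry by entry, and functions of one variable act on vectors entry by entry. I write $\mathbf 1$ for a vector of ones, $\boldsymbol\nu\circ\boldsymbol\beta$ for an entrywise product, and $r^+$ for $\max\{r,0\}$.

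### 2.1 Principal-Agent Setup

The state space $\Omega$ has $N<\infty$ elements. The agent (he) picks a hidden action $a\in A$, which induces a state distribution $\boldsymbol\mu_a\in\Delta\Omega$ and costs $C(a)\ge0$. The cost is lower semi-continuous in the induced distribution, and some action is free. If paid $t$, he gets $u(t)-C(a)$, where $u$ is a concave increasing bijection of $\mathbb R$ with $u(0)=0$. His outside option is normalized to zero.

### 2.2 Information

The principal (she) contracts on an experiment $\mathcal E$, an $N\times M$ row stochastic matrix. Its column $\mathcal E_m$ lists the probability of realization $m$ in each state. Given a prior $\boldsymbol\nu$, let $\pi(\mathcal E;\boldsymbol\nu)$ be the distribution of the posterior. A second experiment $\mathcal E'$ has $M'$ realizations.

For distributions $\pi,\pi'$ of a posterior $\boldsymbol p$, the linear convex order $\pi\ge_{\rm lcx}\pi'$ means that
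$$\mathbb E_\pi\,\psi(\boldsymbol\beta\cdot\boldsymbol p)\ge\mathbb E_{\pi'}\,\psi(\boldsymbol\beta\cdot\boldsymbol p)$$
for all $\boldsymbol\beta\in\mathbb R^N$ and all convex $\psi:\mathbb R\to\mathbb R$.

### 2.3 Contracting Problem

A contract is a vector $\boldsymbol t\in\mathbb R^M$. It gives the agent the state-dependent utility $\mathcal Eu(\boldsymbol t)$, and it implements $a_0$ if
$$a_0\in\arg\max_{a\in A}\ \{\boldsymbol\mu_a\cdot\mathcal Eu(\boldsymbol t)-C(a)\},\tag{IC}$$
$$\boldsymbol\mu_{a_0}\cdot\mathcal Eu(\boldsymbol t)-C(a_0)\ge0.\tag{IR}$$

A problem is a tuple $P=(A,a_0,u,C,\mathcal R)$. The set $\mathcal R$ may contain limited liability (LL), $\boldsymbol t\ge0$, and an ex post budget (B), $\boldsymbol t\le B$. I choose the unit of money so that $B=1$. The cost $\kappa(\mathcal E;P)$ is the infimum of $\boldsymbol\mu_{a_0}\cdot\mathcal E\boldsymbol t$ subject to (IC), (IR) and $\mathcal R$. It is $+\infty$ if no contract qualifies.

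### 2.4 Comparing Experiments

Let $\mathcal P$ be the class of all problems. The subclasses $\mathcal P_1,\mathcal P_2,\mathcal P_3$ have $u(t)=t$ and, respectively, $\mathcal R=\emptyset$, $\{\mathrm{LL}\}$ and $\{\mathrm{LL},\mathrm B\}$. An action is *implementable* if its cost is finite when $\mathcal R=\emptyset$.

## 3 Comparisons of Experiments

Both (IC) and (IR) depend on a contract only through its state-dependent utility. To show that $\mathcal E$ is cheaper than $\mathcal E'$, it is therefore enough to reproduce that vector at no greater expense. The following pair, from Bertschinger and Rauh (2014) as presented by Xia, shows how.

**Example 1.** Let
$$\mathcal E=\frac12\begin{bmatrix}1&0&0&1\\0&1&0&1\\0&0&1&1\end{bmatrix},\qquad
\mathcal E'=\frac12\begin{bmatrix}1&1&0\\1&0&1\\0&1&1\end{bmatrix}.$$
The first experiment reveals the state half the time, and the second always rules out one state. The second is not a garbling of the first. Let $u(t)=\min\{t,(t+1)/2\}$, so the first util costs one dollar and the second costs two. Under $\mathcal E'$, the contract $\boldsymbol t'=(0,1,3)$ gives utilities $(0,1,2)$. Its expected payments in the three states are $(\frac12,\frac32,2)$.

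### 3.1 Cost under General Risk Preferences

The zonotope of an experiment is the compact convex set
$$\operatorname{Zon}\mathcal E=\{\mathcal E\boldsymbol d:\boldsymbol d\in[0,1]^M\}.$$
If it contains $\operatorname{Zon}\mathcal E'$, then every unit bonus under $\mathcal E'$ has a *copy* under $\mathcal E$: a vector between zero and one with the same expectation in every state.

In Example 1, the utilities $(0,1,2)$ consist of a capped part $(0,1,1)$ and a top bonus $(0,0,1)$. These have copies $(0,0,1,1)$ and $(0,1,1,0)$. The copies add up to utilities $(0,1,2,1)$, which require the contract $\boldsymbol t=(0,1,3,1)$. Incentives are unchanged, but expected payments fall to $(\frac12,1,2)$. The saving comes from the second realization. There the top bonus reaches an agent who has nothing, so it costs one dollar instead of two.

The theorem says that this always works, and that no weaker condition will do.

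**Theorem 1** (Xia 2025, Theorem 3). *For any experiments $\mathcal E$ and $\mathcal E'$, the following are equivalent:*

1. $\operatorname{Zon}\mathcal E\supseteq\operatorname{Zon}\mathcal E'$;
2. $\kappa(\mathcal E;P)\le\kappa(\mathcal E';P)$ *for all* $P\in\mathcal P_3$;
3. $\kappa(\mathcal E;P)\le\kappa(\mathcal E';P)$ *for all* $P\in\mathcal P$;
4. *for every $\boldsymbol s\in\{0,1\}^{M'}$ there is $\boldsymbol d\in[0,1]^M$ with $\mathcal E\boldsymbol d=\mathcal E'\boldsymbol s$;*
5. $\pi(\mathcal E;\boldsymbol\nu)\ge_{\rm lcx}\pi(\mathcal E';\boldsymbol\nu)$ *for all priors* $\boldsymbol\nu$.

*In (5), it is enough to check one prior with full support.*

Xia's matrix form of (4) lists these $2^{M'}$ equations side by side. The proof rests on one lemma.

**Lemma 1.** *Suppose (4) holds. For every $\boldsymbol v'\in\mathbb R^{M'}$ there is $\boldsymbol v\in\mathbb R^M$ such that*

- *(i) $\min\boldsymbol v'\le\boldsymbol v\le\max\boldsymbol v'$;*
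- *(ii) $\mathcal E\boldsymbol v=\mathcal E'\boldsymbol v'$;*
- *(iii) $\mathcal E\phi(\boldsymbol v)\le\mathcal E'\phi(\boldsymbol v')$ for every convex $\phi:[\min\boldsymbol v',\max\boldsymbol v']\to\mathbb R$.*

Read $\boldsymbol v'$ as a contract in utils and $\phi=u^{-1}$ as the price of utility. Then (i) preserves the payment constraints, (ii) preserves incentives, and (iii) lowers the expected payment in every state. This gives (3). Taking $\phi$ to be the conjugate of a convex test function gives (5).

Property (i) also drives the induction, because the cap on the contract built so far is what makes the next bonus cheap. This explains why bounded payments and risk aversion lead to the same order.

For necessity, fix $\boldsymbol x\in\operatorname{Zon}\mathcal E'$ and choose a linear cost under which $\boldsymbol x$ leaves the agent indifferent among all distributions. To implement the uniform distribution, the principal must deliver $\boldsymbol x$ up to a constant. The cost comparison signs that constant, and symmetry removes it.

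### 3.2 Implementability and Cost under Risk Neutrality

The same indifferent agent gives Xia's two other theorems. They concern the column space $\operatorname{Col}\mathcal E=\{\mathcal E\boldsymbol v:\boldsymbol v\in\mathbb R^M\}$ and the cone $\operatorname{Cone}\mathcal E=\{\mathcal E\boldsymbol v:\boldsymbol v\ge0\}$.

**Proposition 1** (Xia 2025, Theorems 1 and 2).

*(a) The following are equivalent:*

- $\operatorname{Col}\mathcal E\supseteq\operatorname{Col}\mathcal E'$;
- $\mathcal E'=\mathcal EG$ *for some matrix* $G$;
- *for all $(A,u,C)$, actions implementable under $\mathcal E'$ are implementable under $\mathcal E$;*
- *$\mathcal E$ is weakly cheaper throughout $\mathcal P_1$;*
- *at every prior, the affine hull of the posteriors of $\mathcal E$ contains that of $\mathcal E'$.*

*(b) The following are equivalent:*

- $\operatorname{Cone}\mathcal E\supseteq\operatorname{Cone}\mathcal E'$;
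- $\mathcal E'=\mathcal EG$ *for some* $G\ge0$;
- *$\mathcal E$ is weakly cheaper throughout $\mathcal P_2$;*
- *at every prior, the convex hull of the posteriors of $\mathcal E$ contains that of $\mathcal E'$.*

### 3.3 Relation to Garbling

If $\mathcal E'=\mathcal EG$ for a garbling $G$, the argument of Grossman and Hart (1983) sets $\boldsymbol v=G\boldsymbol v'$ and applies Jensen's inequality. Lemma 1 can be read as the same argument with some negative weights allowed.

Order the realizations of $\mathcal E'$ so that $\boldsymbol v'$ is weakly increasing. Let $\boldsymbol d_k$ copy the bonus paid on realizations $k,\dots,M'$, with $\boldsymbol d_1=\mathbf 1$ and $\boldsymbol d_{M'+1}=\mathbf 0$. Let $G$ have columns $\boldsymbol d_k-\boldsymbol d_{k+1}$. Then $\mathcal E'=\mathcal EG$, and the induction produces $\boldsymbol v=G\boldsymbol v'$. Each row of $G$ sums to one and has all its tail sums in $[0,1]$.

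Steffensen (1919) shows that Jensen's inequality remains valid for such weights when the points are in monotone order. In Example 1, the second row of $G$ is $(1,-1,1)$. This interpretation is not needed for the proofs.

## 4 Concluding Remarks

The cost comparison in Xia's theorem follows from one fact: a bonus is cheaper when it goes to a poorer agent. I close with two remarks.

First, the replacement contract does not depend on the target action or the cost of effort, and it is weakly cheaper in every state. Zonotope dominance therefore also benefits a principal who chooses the target to maximize profit. The cost comparison continues to hold with any outside option, and with payoffs $H(a)+K(a)u(t)$, since the constraints still depend only on state-dependent utility.

Second, the induction uses only that the original contract takes finitely many values. For such contracts, Lemma 1 holds with the same proof on arbitrary state and signal spaces, with measurable copies in (4).

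## Appendix A: Omitted Proofs

### A.1 The Main Theorem

**Proof of Lemma 1.** Induct on the number of distinct entries of $\boldsymbol v'$. If $\boldsymbol v'=c\mathbf 1$, take $\boldsymbol v=c\mathbf 1$.

Otherwise, let $\ell<h$ be the two largest values in $\boldsymbol v'$, and let $\boldsymbol s$ indicate the entries equal to $h$. Then $\boldsymbol v'=\boldsymbol z'+(h-\ell)\boldsymbol s$, where $\boldsymbol z'=\min\{\boldsymbol v',\ell\}$ has one fewer value. Take $\boldsymbol z$ for $\boldsymbol z'$ from the induction hypothesis, take $\boldsymbol d$ for $\boldsymbol s$ from (4), and set
$$\boldsymbol v=\boldsymbol z+(h-\ell)\boldsymbol d.$$
Property (ii) holds by linearity. Property (i) holds because $\min\boldsymbol v'\le\boldsymbol z\le\ell$ and $0\le\boldsymbol d\le1$.

For (iii), note that $z_m\le\ell$ and $v_m\le h$. When $d_m>0$, the chord of the convex function $\phi$ over $[z_m,v_m]$ therefore has slope at most that of its chord over $[\ell,h]$. Hence
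$$\phi(v_m)-\phi(z_m)\le[\phi(h)-\phi(\ell)]\,d_m,$$
which also holds when $d_m=0$. Multiplying by $\mathcal E\ge0$ and using the induction hypothesis,
$$\mathcal E\phi(\boldsymbol v)\le\mathcal E\phi(\boldsymbol z)+[\phi(h)-\phi(\ell)]\,\mathcal E\boldsymbol d\le\mathcal E'\phi(\boldsymbol z')+[\phi(h)-\phi(\ell)]\,\mathcal E'\boldsymbol s=\mathcal E'\phi(\boldsymbol v').\qquad\blacksquare$$

**Proof of Theorem 1.** The implications (1)⇒(4) and (3)⇒(2) hold by definition.

*(4)⇒(3).* Let $\boldsymbol t'$ be feasible for $P$ under $\mathcal E'$. Apply Lemma 1 to $\boldsymbol v'=u(\boldsymbol t')$ and set $\boldsymbol t=u^{-1}(\boldsymbol v)$. This contract satisfies $\mathcal R$ by (i), and it satisfies (IC) and (IR) by (ii). Since $u^{-1}$ is convex, (iii) gives $\mathcal E\boldsymbol t\le\mathcal E'\boldsymbol t'$. Thus $\kappa(\mathcal E;P)\le\kappa(\mathcal E';P)$.

*(2)⇒(1).* Let $\boldsymbol x=\mathcal E'\boldsymbol b$ with $\boldsymbol b\in[0,1]^{M'}$. Define the *indifference problem* for $\boldsymbol x$ by
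$$A=\Delta\Omega,\qquad C(\boldsymbol\mu)=\boldsymbol\mu\cdot\boldsymbol x-\min\boldsymbol x,$$
with the uniform distribution $\boldsymbol\mu_0$ as target. This cost is continuous, non-negative, and zero at a vertex. The agent's payoff $\boldsymbol\mu\cdot(\mathcal Eu(\boldsymbol t)-\boldsymbol x)+\min\boldsymbol x$ is affine in $\boldsymbol\mu$, and $\boldsymbol\mu_0$ is interior. So (IC) and (IR) hold exactly when
$$\mathcal Eu(\boldsymbol t)=\boldsymbol x+\lambda\mathbf 1\quad\text{for some }\lambda\ge-\min\boldsymbol x.\tag{$*$}$$

Take $u(t)=t$ and $\mathcal R=\{\mathrm{LL},\mathrm B\}$. Under $\mathcal E'$, the contract $\boldsymbol b$ is feasible and costs $\boldsymbol\mu_0\cdot\boldsymbol x$. By (2) and compactness, some $\boldsymbol t\in[0,1]^M$ satisfies $(*)$ at no greater cost. Hence $\boldsymbol x+\lambda\mathbf 1\in\operatorname{Zon}\mathcal E$ for some $\lambda\le0$.

Both zonotopes are invariant under $\boldsymbol y\mapsto\mathbf 1-\boldsymbol y$. Applying the last conclusion to $\mathbf 1-\boldsymbol x$ and reflecting gives $\boldsymbol x+\lambda'\mathbf 1\in\operatorname{Zon}\mathcal E$ for some $\lambda'\ge0$. By convexity, $\boldsymbol x\in\operatorname{Zon}\mathcal E$.

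*(4)⇒(5).* Fix $\boldsymbol\nu$, $\boldsymbol\beta$ and a convex $\psi$, and put $\boldsymbol\gamma=\boldsymbol\nu\circ\boldsymbol\beta$. Let $w_m=\boldsymbol\nu\cdot\mathcal E_m$ be the probability of realization $m$. Let $r_m$ be the posterior mean of $\boldsymbol\beta$ after $m$, or zero if $w_m=0$. Bayes' rule gives $w_mr_m=\boldsymbol\gamma\cdot\mathcal E_m$. Define $w_j',r_j'$ likewise for $\mathcal E'$.

Let $\phi(v)=\max_r\{vr-\psi(r)\}$, where $r$ ranges over the finitely many $r_m$ and $r_j'$. This function is convex. Let $v_j'$ be the slope of a supporting line of $\psi$ at $r_j'$, so that $\phi(v_j')=v_j'r_j'-\psi(r_j')$. With $\boldsymbol v$ from Lemma 1,
$$\sum_mw_m\psi(r_m)\ \ge\ \boldsymbol\gamma\cdot\mathcal E\boldsymbol v-\boldsymbol\nu\cdot\mathcal E\phi(\boldsymbol v)\ \ge\ \boldsymbol\gamma\cdot\mathcal E'\boldsymbol v'-\boldsymbol\nu\cdot\mathcal E'\phi(\boldsymbol v')\ =\ \sum_jw_j'\psi(r_j').$$
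The first inequality uses $\psi(r_m)\ge v_mr_m-\phi(v_m)$, and the second uses (ii) and (iii).

*(5)⇒(1).* Take one prior $\boldsymbol\nu$ with full support, so that $\boldsymbol\gamma=\boldsymbol\nu\circ\boldsymbol\beta$ ranges over $\mathbb R^N$. For $\psi(r)=r^+$,
$$\sum_mw_m\psi(r_m)=\sum_m(\boldsymbol\gamma\cdot\mathcal E_m)^+=\max_{\boldsymbol y\in\operatorname{Zon}\mathcal E}\boldsymbol\gamma\cdot\boldsymbol y,$$
and likewise for $\mathcal E'$. By (5), no hyperplane strictly separates a point of $\operatorname{Zon}\mathcal E'$ from the compact convex set $\operatorname{Zon}\mathcal E$. This gives (1). $\blacksquare$

### A.2 The Other Two Orders

**Proof of Proposition 1.** Each set inclusion is equivalent to its factorization, because the columns of $\mathcal E'$ generate its column space and its cone. Given $G$, the contract $\boldsymbol t=u^{-1}(Gu(\boldsymbol t'))$ has the same state-dependent utility as $\boldsymbol t'$. Under risk neutrality it also has the same cost, and it respects (LL) if $G\ge0$. This gives the comparisons of implementability and cost.

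Conversely, take the risk neutral indifference problem for a column $\boldsymbol x$ of $\mathcal E'$. Under $\mathcal E'$, it is feasible at cost $\boldsymbol\mu_0\cdot\boldsymbol x$ with non-negative payments. In (a), either comparison makes it feasible under $\mathcal E$, so $(*)$ gives $\boldsymbol x=\mathcal E(\boldsymbol t-\lambda\mathbf 1)\in\operatorname{Col}\mathcal E$. In (b), the problem under $\mathcal E$ is a linear program with finite value at most $\boldsymbol\mu_0\cdot\boldsymbol x$. Its solution has $\boldsymbol t\ge0$ and $\lambda\le0$, so the same formula gives $\boldsymbol x\in\operatorname{Cone}\mathcal E$.

Finally, the posteriors are the nonzero columns of $\operatorname{diag}(\boldsymbol\nu)\mathcal E$, rescaled to sum to one. Their affine hull is the intersection of that matrix's column space with the hyperplane $\mathbf 1\cdot\boldsymbol p=1$, and it generates the column space. The same holds for their convex hull and the cone. Multiplication by $\operatorname{diag}(\boldsymbol\nu)$ preserves inclusions and is invertible when $\boldsymbol\nu$ has full support. The posterior conditions follow. $\blacksquare$

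## Appendix B: Fixed Contract Constraints

Xia also states that (3) can be restricted to problems with any one choice of $\mathcal R$. Sufficiency follows from Theorem 1, as does necessity for $\mathcal R=\{\mathrm{LL},\mathrm B\}$.

For the other cases, assume the restricted cost comparison. Delete any zero columns of $\mathcal E$, so that every realization has positive probability under $\boldsymbol\mu_0$. Take the indifference problem for $\boldsymbol x=\mathcal E'\boldsymbol b$ with $\boldsymbol b\in[0,1]^{M'}$, and write $\underline x=\min\boldsymbol x$ and $\boldsymbol v=u(\boldsymbol t)$. Each utility below is piecewise linear, so the problem is a linear program and attains its finite value.

*Without limited liability.* Let $I=[-\underline x,1-\underline x]$, which contains zero, and let $u^{-1}(v)=v+\frac12\operatorname{dist}(v,I)$. Under $\mathcal E'$, the contract $\boldsymbol b-\underline x\mathbf 1$ is feasible and costs $\boldsymbol\mu_0\cdot\boldsymbol x-\underline x$. By $(*)$, an optimal contract under $\mathcal E$ costs
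$$\boldsymbol\mu_0\cdot\boldsymbol x+\lambda+\tfrac12\,\boldsymbol\mu_0\cdot\mathcal E\operatorname{dist}(\boldsymbol v,I),\qquad\lambda\ge-\underline x.$$
The cost comparison forces $\lambda=-\underline x$ and $\boldsymbol v\in I^M$. Hence $\boldsymbol x=\mathcal E(\boldsymbol v+\underline x\mathbf 1)\in\operatorname{Zon}\mathcal E$.

*With limited liability only.* For $k\ge1$, let $u^{-1}(v)=v+k(v-1)^+$. Under $\mathcal E'$, the contract $\boldsymbol b$ is feasible and costs $\boldsymbol\mu_0\cdot\boldsymbol x$. An optimal $\boldsymbol v^k\ge0$ under $\mathcal E$ therefore satisfies
$$\mathcal E\boldsymbol v^k=\boldsymbol x+\lambda_k\mathbf 1,\qquad\lambda_k\ge-1,\qquad\lambda_k+k\,\boldsymbol\mu_0\cdot\mathcal E(\boldsymbol v^k-\mathbf 1)^+\le0.$$
Thus $\lambda_k\in[-1,0]$ and $(\boldsymbol v^k-\mathbf 1)^+\to\mathbf 0$. A convergent subsequence gives $\boldsymbol x+\lambda\mathbf 1\in\operatorname{Zon}\mathcal E$ for some $\lambda\le0$. The reflection in the proof of (2)⇒(1) then gives $\boldsymbol x\in\operatorname{Zon}\mathcal E$. $\blacksquare$

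## Appendix C: General Utility from Money

Now let both parties have arbitrary utilities from money, and let a contract assign to each realization a lottery over payments with finite expected utilities. The zonotope order still characterizes the cost comparison.

Suppose (4) holds and fix a contract under $\mathcal E'$. Let $v_j'$ be the agent's expected utility from its $j$-th lottery, and $c_j'$ the principal's expected disutility. Let $Q\subset\mathbb R^2$ be the convex hull of the points $(v_j',c_j')$. The function
$$\phi(v)=\min\{c:(v,c)\in Q\}$$
is convex on $[\min\boldsymbol v',\max\boldsymbol v']$ and satisfies $\phi(\boldsymbol v')\le\boldsymbol c'$.

Take $\boldsymbol v$ from Lemma 1. After realization $m$ of $\mathcal E$, offer a mixture of the original lotteries that attains $(v_m,\phi(v_m))\in Q$. Mixing preserves (LL) and (B), and state-dependent utility is unchanged by (ii). By (iii), the principal's expected disutility in each state satisfies
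$$\mathcal E\phi(\boldsymbol v)\le\mathcal E'\phi(\boldsymbol v')\le\mathcal E'\boldsymbol c'.$$

Necessity follows from Theorem 1, because the larger class contains $\mathcal P_3$, where each lottery can be replaced by its mean. $\blacksquare$
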